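\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fix}{{\rm Fix}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Classification and stability\\ of simple homoclinic cycles in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simple homoclinic cycles in any dimension and for any finite symmetry
group. We characterise the groups that admit such cycles and classify the cycles
by the action of a 2-group, which need not be abelian. To each cycle we assign
an effective contraction rate $C$. For almost all eigenvalues, provided the
weakly stable ones are real, the cycle is asymptotically stable if and only if
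its transverse eigenvalues have negative real parts and $C$ exceeds the
expanding eigenvalue. For generic systems $C$ is the least of finitely many
integer combinations of the rates of contraction at the equilibrium, and the
combinations are determined by the group action. In $\R^6$ we find eight
classes of cycles and compute $C$ for each. One of them has non-abelian
isotropy and is realised by the group ${\rm PGL}_2(7)$.
\end{abstract}

\section{Introduction}

Symmetry can make a cycle of connections between saddles persist under
perturbations. One then wants to know which groups produce such cycles, and
when the cycles attract. We address both questions for homoclinic cycles of a
$C^\infty$ system
\begin{equation}\label{ode}
\dot{\bf x}=f({\bf x}),\qquad f(\sigma{\bf x})=\sigma f({\bf x})
\mbox{ for all }\sigma\in\Gamma,
\end{equation}
where ${\bf x}\in\R^n$ and $\Gamma\subset{\rm O}(n)$ is finite.

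Groups admitting simple cycles in low dimensions were studied by Sottocornola
\cite{sot03,sot05} and by Podvigina and Chossat \cite{pc15}. Ashwin and Montaldi
\cite{am02} gave group-theoretic conditions for robust homoclinic trajectories.
Krupa and Melbourne \cite{km95} proved a sufficient condition for asymptotic
stability and showed that it is generically necessary for cycles of type A.
For a simple homoclinic cycle with stable transverse directions it reads $c>e$,
where $-c$ and $e$ are the contracting and expanding eigenvalues. Transition
matrices have been used for cycles in $\R^4$ \cite{km04}, for the group
$(\Z_2)^n\rtimes\Z_n$ \cite{pd10}, for cycles of type Z \cite{op12}, for
quasi-simple cycles \cite{gc19} and for cycles in pluridimensions \cite{cr24}.
Sufficient conditions for networks are given in \cite{pcl20}. The work closest
to ours is Podvigina's study of $\R^5$ \cite{op13}. It ends by asking whether
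other types of cycles exist for $n>5$, and whether $c>e$ remains the criterion
for cycles that are not of type Z.

There are two obstacles to a general criterion. First, nonlinear terms of the
global map can dominate the linear ones. Second, near each equilibrium a
trajectory chooses one of two outgoing connections. If the isotropy group is
non-abelian, the symmetry exchanging them need not act on the eigenspaces by
signs, so the rate of attraction could depend on the whole itinerary. We show
that it does not. The reason is a commutator argument that goes back to the work
of Tutte \cite{tu47} and Sims \cite{si67} on symmetric graphs.

In section \ref{sgr} we characterise the admissible groups and give examples.
In section \ref{scl} we classify cycles in $\R^n$ and list the classes for
$n\le6$. The rate $C$ is defined in section \ref{spm}. Section \ref{sst}
contains the main results: theorem \ref{tmain} decides stability with no
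genericity assumption on the global map, and theorem \ref{teig} expresses the
criterion for generic systems in terms of eigenvalues. Both questions of
\cite{op13} are answered, and two of its statements about $\R^5$ are corrected.
Fragmentary stability is not considered.

\section{Definitions}

\subsection{Stability}

\begin{definition}
A compact invariant set $X$ is \underline{Lyapunov stable}, if for each
neighbourhood $U$ of $X$ all trajectories starting close enough to $X$ remain
in $U$. It is \underline{asymptotically stable}, if in addition all
trajectories starting close enough to $X$ converge to it.
\end{definition}

\subsection{Homoclinic cycles}

Let $\xi$ be a hyperbolic equilibrium and $\kappa$ a trajectory from $\xi$ to
$\gamma\xi$, where $\gamma\in\Gamma$. Denote by $T$ the isotropy group of $\xi$
and by $\Sigma$ that of the points of $\kappa$. Put
$$\Sigma^-=\gamma^{-1}\Sigma\gamma,\qquad L=\Fix(T),\qquad P=\Fix(\Sigma),
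\qquad P^-=\Fix(\Sigma^-).$$

\begin{definition}
If $\gamma\xi$ is a sink in $P$, the union of the closures of $\gamma^j\kappa$
is a \underline{robust homoclinic cycle} with the twist $\gamma$. The cycle is
\underline{simple}, if $V^c=P^-\ominus L$ and $V^e=P\ominus L$ are $T$-invariant
lines.
\end{definition}

Invariance of the lines excludes the pseudo-simple cycles of \cite{pc15}. For a
simple cycle, $df(\xi)$ has the {\it contracting} eigenvalue $-c<0$ on $V^c$ and
the {\it expanding} eigenvalue $e>0$ on $V^e$. Its eigenvalues on $L$ are
{\it radial} and the remaining ones are {\it transverse}. The groups $\Sigma^-$
and $\Sigma$ are the kernels of the actions of $T$ on $V^c$ and $V^e$. They are
therefore distinct subgroups of index two in $T$.

Stability of a cycle always means stability of its {\it network} $X$, the
connected component of its $\Gamma$-orbit. If a transverse eigenvalue has
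positive real part, then $X$ does not contain the unstable manifold of $\xi$
and is not Lyapunov stable.

\section{Symmetry groups and examples of homoclinic cycles}\label{sgr}

The following criterion is in the spirit of those in \cite{am02,pc15}. For a
subgroup $\Sigma$ we denote by $P^\circ$ the set of points whose isotropy group
is exactly $\Sigma$.

\begin{theorem}\label{tgr}
A finite group $\Gamma\subset{\rm O}(n)$ admits a simple homoclinic cycle if and
only if there exist a point $\xi$ with isotropy group $T$, a subgroup $\Sigma$
and $\gamma\in\Gamma$ such that
\begin{itemize}
\item[(i)] $\Sigma$ and $\gamma^{-1}\Sigma\gamma$ are distinct subgroups of
index two in $T$;
\item[(ii)] $\dim\Fix(\Sigma)=\dim\Fix(T)+1$;
\item[(iii)] $\xi$ and $\gamma\xi$ lie in the closure of one connected
component $\Omega$ of $P^\circ$.
\end{itemize}
In that case $df(\xi)$ can be any $T$-equivariant hyperbolic matrix that is
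stable on $P^-$ and unstable on $V^e$.
\end{theorem}

\proof
Necessity is clear, since $\kappa\subset P^\circ$. Assume (i)--(iii). The
subgroups in (i) are normal in $T$, so $V^c$ and $V^e$ are distinct
$T$-invariant lines. Near $\xi$ the set $P^\circ$ coincides with $P\setminus L$,
and near $\gamma\xi$ with $P\setminus\gamma L$. Hence there is a smooth arc
$\kappa$ in $\Omega$ that starts with a segment of $\xi+V^e$ and ends with a
segment of $\gamma(\xi+V^c)$.

We can choose $\kappa$ so that its distinct $\Gamma$-images are disjoint.
An element that maps a point of $P^\circ$ into $P^\circ$ lies in the normaliser
$N(\Sigma)$, and $N(\Sigma)/\Sigma$ acts freely on $P^\circ$. So it suffices to
embed $\kappa$ in the quotient manifold. Short end segments have disjoint images
there, because no element of $T$ maps $V^c$ to $V^e$. If $\dim P\ge3$, an arc in
general position is then embedded. If $\dim P=2$, then $\Omega$ is a sector. It
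embeds in the quotient, since an isometry preserving it fixes its bisector.

Prescribe the given linear field near $\xi$ and a compatible non-vanishing
tangent field along $\kappa$. Transport these data by $\Gamma$, extend them
smoothly to $\R^n$ and average over $\Gamma$. Averaging leaves the prescribed
data unchanged.
\qed

\noindent{\it Example 1.} Let $\gamma$ be the cyclic shift of coordinates,
$\xi=(1,0,\ldots,0)$ and $\Gamma={\cal G}\rtimes\langle\gamma\rangle$, where
$\cal G$ consists of
(a) all sign changes, $n\ge3$;
(b) the changes of an even number of signs, $n\ge4$; or
(c) for $n=6$, the changes of an even number of signs in each of the triples
$(x_1,x_3,x_5)$ and $(x_2,x_4,x_6)$.
Theorem \ref{tgr} applies, with $\Omega$ the positive quadrant of the
$(x_1,x_2)$ plane.

\medskip\noindent{\it Example 2.} Let $\Gamma=S_6\times\langle-I\rangle$ act on
the vectors of $\R^6$ with zero sum. Take
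$$\xi=(2,2,1,1,-3,-3),\qquad\gamma{\bf x}=-(x_6,\ldots,x_1),\qquad
\Sigma=\langle(12),(34)\rangle.$$
Then $T=\langle(12),(34),(56)\rangle$, $\dim L=2$ and $\dim P=3$. All points with
$x_1=x_2>x_3=x_4>x_5>x_6$ have isotropy group $\Sigma$, and $\xi$, $\gamma\xi$
lie on the boundary of this region. Thus $\Gamma$ admits a simple homoclinic
cycle in $\R^5$. This group is excluded in \cite{op13}, so the list given there
is incomplete.

\medskip\noindent{\it Example 3.} Regard $\R^6$ as the space of functions with
zero sum on the seven points of the Fano plane, on which $G={\rm GL}_3(2)$ acts.
A polarity makes the incidence matrix $J$ symmetric, with $J^2=2I$ on $\R^6$.
The involution $J/\sqrt2$ normalises $G$ and extends it to
$\Gamma\cong{\rm PGL}_2(7)$. Elements of $\Gamma\setminus G$ correspond to
dualities of the plane.

Fix a line $\ell=\{q_1,q_2,q_3\}$. Let $\Sigma\subset G$ be the group of four
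elations with axis $\ell$, and $T\subset G$ the stabiliser of the flag
$(q_1,\ell)$, which is dihedral of order 8. The values $x_1,x_2,x_3$ at the
points of $\ell$ are coordinates in $P$, and $L=\{x_2=x_3\}$. A point of $P$
with $x_1>x_2>x_3$ has stabiliser $\Sigma$ in $G$. No duality normalises
$\Sigma$, so its isotropy group in $\Gamma$ is also $\Sigma$.

Let $\delta\in\Gamma$ be a duality exchanging $q_1$ and $\ell$. It preserves $L$
and exchanges two distinct lines in $L$, those fixed by the stabilisers of
$\ell$ and of $q_1$. The first of these is $\{x_1=x_2\}$. Hence a generic point
of $L$ has isotropy group $T$, and we can choose such a point $\xi$ with
$x_1>x_2$ at $\xi$ and $x_1<x_2$ at $\delta\xi$. Put $\gamma=\sigma\delta$, where
$\sigma\in G$ preserves $\ell$ and sends $q_1$ to $q_3$. Then $x_1=x_2>x_3$ at
$\gamma\xi$, and $\Sigma^-$ is the group of elations with centre $q_1$. All
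conditions of theorem \ref{tgr} hold. The group $\langle T,\gamma\rangle$
contains the stabilisers of two flags on $\ell$. It therefore contains the
stabiliser of $\ell$ and $\delta$, and equals $\Gamma$.

\section{Classification of homoclinic cycles in $\R^n$}\label{scl}

Put $\Sigma_j=\gamma^j\Sigma\gamma^{-j}$, $K=\bigcap_{j\in\Z}\Sigma_j$ and
$V=\Fix(K)$. In the language of permutation groups the next theorem is known.
The groups $T/K$ are the concentric groups of Glauberman \cite{gl69} and
Maru\v si\v c and Nedela \cite{mn01}, and the proof adapts the arguments of
\cite{tu47,si67}. We include it because part (b) is essential for the study of
stability.

\begin{theorem}\label{tcl}
For a simple homoclinic cycle, $K$ is normalised by $T$ and $\gamma$, and
$|T/K|=2^h$ with $h\ge2$. There are elements
$\tau_{i+1}=\gamma\tau_i\gamma^{-1}$, of order two modulo $K$, such that
\begin{itemize}
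\item[(a)] modulo $K$ we have $T=\langle\tau_1,\ldots,\tau_h\rangle$,
$\Sigma^-=\langle\tau_1,\ldots,\tau_{h-1}\rangle$ and
$\Sigma=\langle\tau_2,\ldots,\tau_h\rangle$;
\item[(b)] for some $k$, $1\le k\le h-1$, the elements $\tau_1,\ldots,\tau_k$
commute modulo $K$ and $\tau_k$ is central in $T/K$.
\end{itemize}
\end{theorem}

\proof
(a) Put $S_0=T$ and $S_r=\Sigma_0\cap\ldots\cap\Sigma_{r-1}$. The group
$\gamma^rT\gamma^{-r}$ contains $S_r$, and $\Sigma_r$ has index two in it. Hence
$|S_r:S_{r+1}|\le2$. For $r\ge1$ we have
$S_{r+1}=S_r\cap\gamma S_r\gamma^{-1}$, so $S_{r+1}=S_r$ implies $S_r=K$. Thus
$T=S_0\supset\ldots\supset S_h=K$ with all indices equal to two. Here $h\ge2$,
because $\Sigma\ne\Sigma^-$.

Choose $\tau_h\in S_{h-1}\setminus K$ and define the other $\tau_i$ by
conjugation. They normalise $K$, since $\tau_h$ and $\gamma$ do. We have
$\tau_i\in\Sigma_j$ for $i-h\le j\le i-2$ and $\tau_i\notin\Sigma_{i-1}$.
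Therefore $\tau_i\in S_{i-1}\setminus S_i$ for $1\le i\le h$, which proves (a).
It also shows that any $r\le h$ consecutive $\tau_i$ generate a group of order
$2^r$ modulo $K$, in which each element is uniquely a product of distinct
generators in increasing order.

(b) We work modulo $K$. If $T/K$ is abelian, take $k=1$. Otherwise let
$k\le h-1$ be the least distance at which two of the $\tau_i$ fail to commute.
For $d\le h-1$, the groups $\langle\tau_0,\ldots,\tau_{d-1}\rangle$ and
$\langle\tau_1,\ldots,\tau_d\rangle$ are distinct and have index two in
$\langle\tau_0,\ldots,\tau_d\rangle$. Commutators lie in their intersection:
\begin{equation}\label{comm}
[\tau_0,\tau_d]\in\langle\tau_1,\ldots,\tau_{d-1}\rangle .
\end{equation}
In particular $[\tau_0,\tau_k]=\tau_ry$, where $1\le r\le k-1$ and
$y\in\langle\tau_{r+1},\ldots,\tau_{k-1}\rangle$.

Suppose $r+k\le h-1$ and put $\sigma=\tau_{r+k}$. By (\ref{comm}),
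$\sigma\tau_0\sigma=y'\tau_0$ with
$y'\in\langle\tau_1,\ldots,\tau_{r+k-1}\rangle$. Both $y'$ and $\sigma$ commute
with $\tau_k$, so
$$\sigma[\tau_0,\tau_k]\sigma=[y'\tau_0,\tau_k]=[\tau_0,\tau_k].$$
As $\sigma$ also commutes with $y$, it commutes with $\tau_r$. This contradicts
the choice of $k$. Hence $h\le r+k\le2k-1$, and all of $\tau_1,\ldots,\tau_h$ are
at a distance less than $k$ from $\tau_k$.
\qed

We call $h$ the {\it height} of the cycle. The subspace $V$ contains $X$, and
$T/K$ acts on it faithfully. Write
$$V=L\oplus V^c\oplus V^e\oplus Z.$$
The {\it class} of the cycle is given by $h$ and the action of
$\tau_1,\ldots,\tau_h$ on $Z$. A $T$-invariant line in $V$ is labelled by a
binary word of length $h$, whose $i$-th letter is 1 when $\tau_i$ acts as $-1$.
For instance, $V^c$ has the word $0\ldots01$ and $V^e$ has $10\ldots0$. The first
$h-1$ letters (the {\it prefix}) describe the action of $\Sigma^-$, and the last
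$h-1$ letters (the {\it suffix}) that of $\Sigma$.

\begin{theorem}\label{tsix}
Let $n\le6$. Apart from lines in $Z$ with the word $1\ldots1$, the class of a
simple homoclinic cycle is one of the eight in table \ref{tab}. All eight occur.
\end{theorem}

The proof is given in the appendix.

\begin{table}[t]
$$\begin{array}{cclll}
\mbox{Class}&h&Z&\mbox{Example}&C_*\\ \hline
1&2&\mbox{---}&\mbox{1(a)},\ n=3&c\\
2&3&010&\mbox{1(a)},\ n=4&c+b_1\\
3&3&011,\ 110&\mbox{1(b)},\ n=5&c+b_1+\min(b_2,c)\\
4&3&010,\ 010,\ 101&\mbox{1(c)}&c+\min(b_1,b_2)\\
5&3&\mbox{irreducible plane}&3&c+b_1\\
6&4&0010,\ 0100&\mbox{1(a)},\ n=5&c+b_1+b_2\\
7&4&0011,\ 0110,\ 1100&\mbox{1(b)},\ n=6&c+b_1+b_2+\min(b_3,2c+b_1)\\
8&5&00010,\ 00100,\ 01000&\mbox{1(a)},\ n=6&c+b_1+b_2+b_3
\end{array}$$
\caption{\label{tab}Classes of simple homoclinic cycles for $n\le6$. The group
$T/K$ is dihedral of order 8 in class 5 and abelian otherwise. The numbers
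$-b_i$ are the real parts of the eigenvalues on the listed components of $Z$,
in order. The generic condition for stability is $C_*>e$ (theorem \ref{teig}).}
\end{table}

\section{Poincar\'e maps}\label{spm}

From now on all transverse eigenvalues have negative real parts. We impose the
following condition, which holds for almost every $T$-equivariant matrix.
\begin{itemize}
\item[(N)] $df(\xi)$ is diagonalisable over $\mathbb C$, and $T$ acts
irreducibly on each complex eigenspace. The real parts of the distinct
eigenvalues, with conjugate pairs counted once, are algebraically independent
over $\Q$.
\end{itemize}
Then no eigenvalue is a sum of two or more eigenvalues. By Sternberg's theorem
\cite{st58}, $f$ is therefore $C^\infty$-conjugate near $\xi$ to its linear part.
Averaging a conjugacy tangent to the identity over $T$ makes it equivariant.
In the new coordinates
$$\dot w=ew,\qquad\dot p=Bp,$$
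where $w$ is the coordinate in $V^e$ and $p$ lies in the stable subspace. Let $v$
be the component of $p$ in $V^c$.

After rescaling, $\kappa$ crosses the section $H^{(out)}=\{w=1\}$ at $p=0$, and
$\gamma^{-1}\kappa$ crosses $H^{(in)}=\{v=1\}$ at a point $(0,p_*)$. The global
map $\psi=(\psi^w,\psi^s):H^{(out)}\to H^{(in)}$ is the transition along $\kappa$
followed by $\gamma^{-1}$. It is a local diffeomorphism satisfying
\begin{equation}\label{eqv}
\psi(0)=(0,p_*),\qquad
\psi(\sigma p)=\gamma^{-1}\sigma\gamma\,\psi(p)\quad\mbox{for }\sigma\in\Sigma.
\end{equation}
In particular it preserves $V$. The element $\tau_1$ preserves $H^{(in)}$ and
reverses $w$. Modulo $\Gamma$, the trajectories near $X$ are thus described by
the continuous map
$$g(w,p)=\psi\big(|w|^{-B/e}\tau_1^{\,\epsilon(w)}p\big),$$
where $\epsilon(w)=0$ for $w\ge0$ and $\epsilon(w)=1$ for $w<0$. As usual
\cite{km95,op12}, $X$ has the same stability properties as the fixed point
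$(0,p_*)$ of $g$. Let $a>0$ be the least value of $-{\rm Re}\,\lambda/e$ over the
eigenvalues $\lambda$ of $B$. Near the fixed point,
\begin{equation}\label{lip}
|g(w,p)-(0,p_*)|\le M|w|^a,\qquad|g(w,p)-g(w,p')|\le M|w|^a|p-p'|.
\end{equation}

Let $\lambda_1,\ldots,\lambda_q$ be the distinct eigenvalues of $B$ on $V$, and
$b_i=-{\rm Re}\,\lambda_i$. For $Y=(Y_1,\ldots,Y_q)$ denote by $D(Y)$ the
operator that multiplies the $i$-th eigenspace by $Y_i$. Conjugate eigenvalues
are given conjugate variables. Define the smooth functions
$$F_N(Y^0,\ldots,Y^N)=
\psi^w\circ D(Y^0)\circ\psi^s\circ D(Y^1)\circ\ldots\circ\psi^s\circ D(Y^N)\,p_*.$$
We call $j$ the {\it level} of the variables $Y^j_i$. If $Y^j=0$, then $F_N$ does
not depend on the variables of higher levels, and equals $F_{j-1}$ (zero for
$j=0$). Hence the Taylor series of the $F_N$ are truncations of one series
\begin{equation}\label{ser}
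\sum_mA_mY^m,\qquad Y^m=\prod_{j,i}(Y^j_i)^{m_{ji}},
\end{equation}
which has finitely many terms of each degree.

\begin{definition}
The \underline{weight} of $Y^m$ is $\sum_{j,i}m_{ji}b_i$. The
\underline{effective contraction rate} $C$ is the least weight of a monomial
with $A_m\ne0$.
\end{definition}

\begin{lemma}\label{lbound}
Every monomial in (\ref{ser}) with $A_m\ne0$ contains a contracting variable,
and a transverse variable of each level $j\le h-3$. Moreover,
$$c+(h-2)\min b_i\le C\le c+\sum b_i,$$
where the minimum and the sum are over the eigenvalues on $Z$, with
multiplicities.
\end{lemma}

\proof
If all contracting variables vanish, then all arguments of $\psi$ lie in $L$,
and $F_N=0$. Suppose that the transverse variables of a level $j\le h-3$ vanish.
The argument of $\psi$ at that level lies in $P^-$, so it is fixed by
$\tau_{j+2}$. By (\ref{eqv}) each application of $\psi$ lowers this index by
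one, and $D(Y)$ commutes with $T$. The final point is fixed by $\tau_1$, and
again $F_N=0$. This gives the first statement and the lower bound.

For the upper bound, the derivative of $\psi$ restricts to an invertible map
$V^c\oplus Z\to V^e\oplus Z$. Denote its blocks by
$A_{wv},A_{wz},A_{zv},A_{zz}$. Give all levels the same variables, set the radial
ones to zero and let $D$ be the restriction of $D(Y)$ to $Z$. The coefficient of
the first power of the contracting variable is
$$A_{wv}+A_{wz}D(I-A_{zz}D)^{-1}A_{zv}=\frac1{\det(I-A_{zz}D)}
\det\begin{pmatrix}A_{wv}&-A_{wz}D\\A_{zv}&I-A_{zz}D\end{pmatrix}.$$
The last determinant is a polynomial in which the monomial $\det D$, of weight
$\sum b_i$, has a non-zero coefficient. Division by a series with constant term
1 does not change the least weight.
\qed

As in Lin's method \cite{lin90}, we now treat the passage times, that is, the
values of $w$, as independent data. The next lemma shows that the itinerary
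affects only the signs of the terms in (\ref{ser}).

\begin{lemma}\label{lkey}
Fix $N$. For small $w_0,\ldots,w_N$ of any signs and $p_0$ near $p_*$, define
$(W_{j+1},p_{j+1})=g(w_j,p_j)$. Then
$$W_{N+1}=F_N(Y^0,\ldots,Y^N)+O(|w_0\cdots w_N|^a),\qquad
Y^j_i=\pm|w_{N-j}|^{-\lambda_i/e},$$
for a suitable choice of the signs.
\end{lemma}

\proof
By (\ref{lip}), replacing $p_0$ by $p_*$ changes $W_{N+1}$ by
$O(|w_0\cdots w_N|^a)$. So let $p_0=p_*$. Then all points lie in $V$, where $K$
acts trivially. Put $\epsilon_j=\epsilon(w_j)$ for $j\le N$ and $\epsilon_j=0$
for $j>N$. With $k$ from theorem \ref{tcl}(b), define
$$\rho_j=\prod_{i=1}^{k-1}\tau_i^{\,\epsilon_{j+i-1}},\qquad
\sigma_j=\prod_{i=2}^{k}\tau_i^{\,\epsilon_{j+i-1}},\qquad
\tilde p_j=\rho_jp_j.$$
The factors commute, $\sigma_j\in\Sigma\cap\Sigma^-$ and
$\gamma^{-1}\sigma_j\gamma=\rho_{j+1}$. Moreover,
$\tau_k^{\,\epsilon_{j+k-1}}\tilde p_j=\sigma_j\tau_1^{\,\epsilon_j}p_j$.
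By (\ref{eqv}),
$$\psi\big(|w_j|^{-B/e}\tau_k^{\,\epsilon_{j+k-1}}\tilde p_j\big)
=\rho_{j+1}(W_{j+1},p_{j+1})=(\pm W_{j+1},\tilde p_{j+1}).$$
Here $\tilde p_0=p_*$, and the last sign is plus because $\rho_{N+1}=1$. Thus
$W_{N+1}$ is also produced by a recursion in which $\tau_1$ is replaced by
$\tau_k$. Since $\tau_k$ is central, (N) and Schur's lemma imply that it acts as
$\pm1$ on each eigenspace in $V$. Hence
$|w_j|^{-B/e}\tau_k^{\,\epsilon_{j+k-1}}=D(Y^{N-j})$ with $Y^{N-j}$ as stated.
\qed

\section{Stability}\label{sst}

\subsection{Stability of homoclinic cycles in $\R^n$}

To prove instability we use one more condition.
\begin{itemize}
\item[(R)] The eigenvalues on $V$ with real parts in the interval $(c-e,0)$ are
real.
\end{itemize}

\begin{theorem}\label{tmain}
Consider a simple homoclinic cycle of (\ref{ode}), for any $n$ and any finite
$\Gamma$. Suppose that its transverse eigenvalues have negative real parts and
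that {\rm(N)} holds. Then $C\ne e$, and
\begin{itemize}
\item[(a)] if $C>e$, then the cycle is asymptotically stable;
\item[(b)] if $C<e$ and {\rm(R)} holds, then the cycle is not Lyapunov stable.
\end{itemize}
\end{theorem}

\proof
By (N), $e$ is not an integer combination of the $b_i$, so $C\ne e$.

(a) Choose $N$ with $(N+1)a\ge C/e$, and expand $F_N$ with a Taylor remainder of
order at least $N+1$. Let $(w_l,p_l)$ be an orbit of $g$. By lemma \ref{lkey},
for all small $\delta$ the bounds $|w_{l-N}|,\ldots,|w_l|\le\delta$ imply
$$|w_{l+1}|\le M_1\delta^{C/e}\le\delta/2.$$
By continuity, an orbit starting close enough to $(0,p_*)$ satisfies
$|w_0|,\ldots,|w_N|\le\delta$. By induction $|w_l|\le\delta$ for all $l$, and
the bound halves every $N+1$ steps. The first inequality in (\ref{lip}) shows
that $p_l$ stays near $p_*$ and converges to it.

\medskip
(b) We first find a dominant monomial. For $A_m\ne0$ put
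$$\alpha_j(m)=\sum_im_{ji}b_i/e,\qquad
\ell_m(\mu)=\sum_j\alpha_j(m)\mu^{j+1}.$$
For $\mu\ge1$ we have $\ell_m(\mu)\ge a\mu\deg Y^m$. Hence $\min_m\ell_m(\mu)$ is
locally a minimum of finitely many functions. It is continuous, equals $C/e<1$
at $\mu=1$ and tends to infinity. Fix $\mu>1$ at which it equals 1.

A minimising monomial has weight less than $e$ and contains a contracting
variable. By (R), it involves only real eigenvalues. We claim that it is unique.
Let $a_1,\ldots,a_r$ be the ratios $b_i/e$ for the real $\lambda_i$; they are
algebraically independent by (N). The equation $\ell_m(\mu)=1$ reads
$$\sum_ia_iQ_i(\mu)=1,\qquad Q_i(x)=\sum_jm_{ji}x^{j+1}.$$
It follows that $\mu$ is transcendental. A second minimiser would then give a
different vector $(Q_i(\mu))$, and hence a second, independent linear equation
for the $a_i$ over $\Q(\mu)$. The field $\Q(\mu,a_1,\ldots,a_r)$ would have
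transcendence degree at most $r-1$, which is impossible.

Denote the minimiser by $m^*$ and put $\alpha_j=\alpha_j(m^*)$. Choose
$\eta\in(0,1/3)$ such that $(1-\eta)\ell_m(\mu)\ge1+2\eta$ for all other $m$.
Choose $N$ not less than any level in $m^*$, with $(N+1)a\ge3$.

Next we construct escaping orbits. For large $R$ put $r_l=R\mu^{-l}$. Prescribe
$w_l=\exp(-r_l)$ for $-N\le l\le0$. Starting from $p_{-N}=p_*$, compute $p_0$ by
the recursion of lemma \ref{lkey}, and let $(w_l,p_l)$, $l\ge0$, be the orbit of
$(w_0,p_0)$ under $g$. By (\ref{lip}), $(w_0,p_0)\to(0,p_*)$ as $R\to\infty$.
Write
$$x_l=-\ln|w_l|=r_l(1+\theta_l),$$
so that $\theta_l=0$ for $l\le0$.

Suppose $|\theta_i|\le\eta$ for all $i\le l$, where $l\ge0$. Apply lemma
\ref{lkey} to $w_{l-N},\ldots,w_l$, with a Taylor remainder of order $N+1$.
The term with the index $m^*$ has modulus
$$|A_{m^*}|\exp\Big(-\sum_j\alpha_jx_{l-j}\Big)
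\ge|A_{m^*}|\exp(-(1+\eta)r_{l+1}).$$
The finitely many other terms and both remainders are
$O(\exp(-(1+2\eta)r_{l+1}))$. Hence there are constants $R_0$ and $M_2$,
independent of $R$ and $l$, such that
$$\Big|x_{l+1}-\sum_j\alpha_jx_{l-j}\Big|\le M_2\qquad\mbox{if }r_{l+1}\ge R_0.$$
Divide by $r_{l+1}$ and use $\sum_j\alpha_j\mu^{j+1}=1$:
$$\Big|\theta_{l+1}-\sum_j\alpha_j\mu^{j+1}\theta_{l-j}\Big|\le M_2/r_{l+1}.$$
The sum is a convex combination of earlier values of $\theta$. By induction,
$$|\theta_{l+1}|\le M_2\sum_{i=1}^{l+1}\frac1{r_i}\le\frac{M_2\,\mu}{(\mu-1)R_0},$$
which is at most $\eta$ once $R_0$ is large enough. The induction therefore
continues up to the index $l$ with $R_0\le r_l<\mu R_0$. For that index
$|w_l|\ge\exp(-2\mu R_0)$, a bound independent of $R$. So the fixed point is not
Lyapunov stable.
\qed

\subsection{Conditions in terms of eigenvalues}

Each $A_m$ is a polynomial in the Taylor coefficients of $\psi$, the components
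of $p_*$ included. Call $m$ {\it admissible} if this polynomial does not vanish
identically on the jets of maps $H^{(out)}\to H^{(in)}$ that satisfy the
equivariance relation in (\ref{eqv}). Admissibility depends only on the group
action and on which representation of $T$ belongs to which eigenvalue. Let $C_*$
be the least weight of an admissible monomial.

\begin{theorem}\label{teig}
Under the assumptions of theorem \ref{tmain}:
\begin{itemize}
\item[(a)] $C_*=\min_{\nu\in{\cal M}}\sum_i\nu_ib_i$, where $\cal M$ is a finite
set of non-negative integer vectors that does not depend on the values of the
eigenvalues.
\item[(b)] $C\ge C_*$, with equality unless a finite jet of $\psi$ lies in a
proper algebraic subset. Equality can be attained by an arbitrarily small
equivariant perturbation of $f$ away from the equilibria.
\item[(c)] If $C_*>e$, the cycle is asymptotically stable. If $C_*<e$ and
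{\rm(R)} holds, it is generically not Lyapunov stable.
\item[(d)] $C_*=c$ if $h=2$, and $C_*>c$ if $h\ge3$.
\end{itemize}
\end{theorem}

\proof
(a) By Dickson's lemma, the set of vectors $(\sum_jm_{ji})_i$ with $m$ admissible
has finitely many minimal elements. Take these for $\cal M$.

(b) Only admissible monomials can occur in (\ref{ser}), and $C=C_*$ whenever
$A_m\ne0$ for one fixed admissible $m$ of least weight. This can be achieved by
adding a small equivariant polynomial to $\psi$. The new map is $\psi$ composed
with an equivariant diffeomorphism close to the identity. It is realised by
changing $f$ in a small $\Sigma$-invariant flow box around a point of $\kappa$,
and in the $\Gamma$-images of this box.

(c) This follows from (b) and theorem \ref{tmain}.

(d) If $h=2$, then $\tau_2$ reverses $v$ and $\tau_1$ reverses $w$. So
(\ref{eqv}) does not restrict $\partial\psi^w/\partial v$, which is the
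coefficient of a monomial of weight $c$. The rest follows from lemma
\ref{lbound}.
\qed

By the upper bound in lemma \ref{lbound}, $C$ and $C_*$ can be found by
composing finitely many Taylor polynomials.

\subsection{Stability of homoclinic cycles in $\R^6$}

We derive the last column of table \ref{tab}, beginning with the non-abelian
class 5. Here $Z$ carries a double real eigenvalue $-b_1$, and lemma
\ref{lbound} gives $C\ge c+b_1$. The group $\Sigma$ acts on $V^c\oplus Z$ by
three distinct characters. By (\ref{eqv}), $d\psi$ maps $V^c$ onto the mirror of
$\tau_1$ in $Z$. It maps the mirror of $\tau_3$ onto $V^e$, and the line in $Z$
perpendicular to that mirror into $Z$. The two mirrors meet at the angle
$\pi/4$. Hence the product of the transverse variable of level 0 and the
contracting variable of level 1 has a non-zero coefficient, and $C=c+b_1$ for
every global map.

In the other classes we use an eigenbasis. Relation (\ref{eqv}) says exactly
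that a monomial can occur in a component of $\psi$ when the suffixes of its
variables add up, modulo 2, to the prefix of that component. Each $A_m$ is a
polynomial with non-negative coefficients in the free Taylor coefficients, so
nothing cancels identically. Let $d(s)$ be the least weight in an incoming
coordinate with the prefix $s\ne0$. On $H^{(out)}$ the coordinate $v$ has weight
$c$, and a transverse coordinate with the prefix $s$ and rate $b$ has weight
$b+d(s)$. In turn, $d(s)$ is the least total weight of outgoing coordinates whose
suffixes add up to $s$. Finally, $C_*=d(10\ldots0)$. A word whose prefix equals
its suffix is never needed in such a minimum, so lines with the word $1\ldots1$
can be ignored.

In class 3 the words $001$, $011$ and $110$ have the weights $c$, $c+b_1$ and
$c+b_1+b_2$. The prefix $10$ is obtained either as the suffix of $110$ or as
$01+11$, whence $C_*=\min(c+b_1+b_2,\,2c+b_1)$. In class 7 the prefix $100$ is
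obtained either from $1100$, with weight $c+b_1+b_2+b_3$, or as $001+011+110$,
with weight $3c+2b_1+b_2$. In classes 2, 4, 6 and 8 every monomial contributing
to the prefix $10\ldots0$ contains a coordinate with that suffix, and repeating
this observation gives the stated values.

Class 3 contains the cycle with the group $(\Z_2)^4\rtimes\Z_5$ and $\dim P=2$.
The condition $c+b_1+b_2>e$ stated for it in \cite{op13} omits the quadratic
term of $\psi^w$, and is not sufficient when $b_2>c$.

\section{Discussion}

Subject to (N) and (R), asymptotic stability of a simple homoclinic cycle is
decided by the single inequality $C>e$, whatever the dimension and the finite
group. The Krupa--Melbourne condition $c>e$ is the generic criterion precisely
for cycles of height two. The cycle of example 1(c) spans $\R^6$, is of neither
type A nor type Z, and can be stable when $c<e$. This answers the two questions
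of \cite{op13}. In example 3 no basis of eigenvectors makes the linear part of
the global map monomial, so transition matrices do not apply to it directly.

Several problems remain open. Without (R), the dominant term of (\ref{ser}) can
oscillate and vanish, as near a saddle-focus, and we have proved only
sufficiency. We have not shown that the unstable cycles are completely unstable.
Theorem \ref{tgr} is a criterion, and does not give an explicit list of groups.
Finally, the proof of theorem \ref{tcl}(b) uses that the twist maps each
equilibrium to the next one. We do not know whether lemma \ref{lkey} extends to
heteroclinic cycles with non-abelian isotropy.

\appendix
\section{Classes of homoclinic cycles for $n\le6$}

We prove theorem \ref{tsix}. Since $\dim L\ge1$, we have $\dim Z\le3$. The twist
conjugates the actions of $\Sigma^-$ and $\Sigma$ on $V$. When these actions are
abelian, every word of length $h-1$ therefore occurs equally often as a prefix
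and as a suffix.

Suppose $T/K$ is abelian. Regard each word as an edge from its prefix to its
suffix. By the balance just noted, the edges split into closed walks. Apart from
the loops given by $L$, the vertex $0\ldots0$ meets only the edges of $V^c$ and
$V^e$. The walk through it consists of the non-zero windows of length $h$ in a
sequence $\ldots00s00\ldots$, where the string $s$ begins and ends with 1. It
contains $|s|+h-3$ words of $Z$, so at most $6-h-|s|$ words remain for the other
walks.

If $h=2$, all words of $Z$ equal $11$. If $h=3$, then $s$ is $1$, $11$, $111$ or
$101$. If $h=4$, then $s$ is $1$ or $11$, and if $h=5$, then $s=1$. For $h\ge3$
the other walks are loops $1\ldots1$, or the pair $010,101$ when $h=3$ and $s=1$.
These possibilities give classes 1--4 and 6--8.

Suppose now that $T/K$ is non-abelian. Real irreducible representations of a
2-group have dimensions that are powers of two. So $Z$ consists of a plane, on
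which $T$ acts as a non-abelian dihedral group, and at most one line. The
commutator subgroup of $T/K$ acts faithfully by rotations of this plane, and
contains only one involution. Take $k$ as in the proof of theorem \ref{tcl}(b).
If $k\le h-2$, then $[\tau_1,\tau_{k+1}]$ and $[\tau_2,\tau_{k+2}]$ are
involutions by (\ref{comm}). They are distinct, since their expressions in the
generators differ by a shift. Hence $k=h-1$.

The elements $\tau_2,\ldots,\tau_{h-1}$ are thus central. They act on the plane
by signs, which form a word $s$ of length $h-2$, and $s\ne0$ by (\ref{comm}).
The elements $\tau_1$ and $\tau_h$ act on it as reflections. The plane, $V^c$ and
$V^e$ contribute the non-zero prefixes and suffixes
$$\{10\ldots0,\ 0s,\ 1s\}\qquad\mbox{and}\qquad\{0\ldots01,\ s0,\ s1\}.$$
As at most one further line is available, these sets have at least two elements
in common. The only possible coincidences are $10\ldots0=s0$, $0s=0\ldots01$ and
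$1s=s1$. Any two of them force $s=1$ and $h=3$. The two sets are then equal, so a
further line in $Z$ would have the word $111$. This is impossible, because
$\tau_2=[\tau_1,\tau_3]$. We obtain class 5.

It remains to identify the examples. In examples 1(a), 1(b) and 1(c), $K$ is
trivial and $\tau_i$ changes the signs of $x_{i+1}$, of $x_{i+1},x_{i+2}$ and of
$x_{i+1},x_{i+3}$, respectively. This gives the words in table \ref{tab}. In
example 3, $K$ is a normal 2-subgroup of
$\langle T,\gamma\rangle={\rm PGL}_2(7)$. It is therefore trivial, and $T/K$ is
non-abelian.
\qed

\end{document}
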